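\documentclass[runningheads,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Min-Max Resource Sharing in One Loop:\\
A Short Proof of Primal, Dual, and Local Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Min-Max Resource Sharing in One Loop}
\institute{}
\maketitle

\begin{abstract}
In min-max resource sharing, each of $n$ customers picks a vector from a convex
subset of $\mathbb{R}^m_{\ge0}$, and the largest entry of the sum should be
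small. The sets are accessed through approximate linear minimization oracles.
Blankenburg proved that $\cO(\frac{n+m}{\delta^2}\log m)$ oracle calls suffice to
solve this problem and its dual up to a factor $1\pm\delta$ and the ratio of the
oracles. His solution also obeys a sharper bound on every set of resources that
satisfies local weak duality. The proof combines two algorithms: one needs the
optimum up to a constant factor, and the other finds it by guessing and
restarting.

We prove the full theorem with one loop that has no phases, no scaling, and no
restarts. The loop always serves the customer who has received the least so far.
Its step length is the reciprocal of a sum of three terms. Adding up these terms
counts the oracle calls, and one potential function gives the primal, the dual,
and the local bound.

\keywords{Resource sharing \and Multiplicative weights \and Local weak duality}
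\end{abstract}

\section{Introduction}
\subsection{Problem description}
Concurrent flows, fractional packing, and global routing in chip design all ask
how to serve many customers without overloading any resource. Their common
abstraction is the block-angular min-max resource sharing problem of Grigoriadis
and Khachiyan~\cite{GrK}. We use the formulation of Blankenburg~\cite{Bla}.

An instance has a set $\cC$ of $n\ge1$ \emph{customers} and a set $\cR$ of
$m\ge2$ \emph{resources}. Customer $C$ may choose any vector from a non-empty
closed convex set $X_C\subseteq\mathbb{R}^m_{\ge0}$, and
$\cX:=\sum_{C\in\cC}X_C$ is the set of possible total loads. The set $X_C$ is
given by an oracle $f_C:\mathbb{R}^m_{\ge0}\to X_C$. For a known constant
$\sigma\ge1$ and every \emph{price vector} $y\ge0$, it satisfies
\[
 \inp{y}{f_C(y)}\le\sigma\,\opt_C(y),\qquad\text{where }\ 
 \opt_C(y):=\min_{x\in X_C}\inp{y}{x}.
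\]

\begin{problem}[Resource sharing]
Find $x_C\in X_C$ for all $C\in\cC$ so that $\norm{\sum_C x_C}_\infty$ is as
small as possible. The optimum value is denoted by $\lambda^*$.
\end{problem}

Let $\opt(y):=\min_{x\in\cX}\inp{y}{x}=\sum_C\opt_C(y)$, and let $\Delta_m$ be
the set of non-negative vectors in $\mathbb{R}^m$ whose entries sum to $1$.

\begin{problem}[Dual problem]
Find $z\in\Delta_m$ so that $\opt(z)$ is as large as possible.
\end{problem}

Since $\inp{z}{x}\le\norm{x}_\infty$, every $z\in\Delta_m$ satisfies \emph{weak
duality}: $\opt(z)\le\lambda^*$.

\subsection{Our contribution}
We give a short, self-contained proof of the main theorem of~\cite{Bla}, stated
below as Theorem~\ref{thm:main}.

The original proof analyzes the algorithm of M\"uller, Radke, and
Vygen~\cite{MRV}. This algorithm works in phases, each of which gives weight $1$
to every customer, and it is fast only if $\lambda^*$ is of order $1$. Much of
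the work in~\cite{Bla} therefore goes into a second algorithm that estimates
$\lambda^*$. It maintains a guess, and when the prices grow too fast it undoes
the current phase and doubles the guess. One has to bound its error, the number
of restarts, the oracle calls between restarts, and the phase in which each
restart can occur. The last of these bounds are summed as a geometric series.
Finally, the instance is rescaled and the first algorithm is run.

None of this is needed here. The only reason to know $\lambda^*$ is to choose the
weight of a phase, so we drop the phases and let the customers advance at their
own pace. We arrange that one step raises the total price by a fraction of at
most $\eps/n$. Then the latest steps of all customers together account for a
fraction of at most $\eps$, and the customers can be analyzed as if they advanced
simultaneously. The condition on a step does not involve the scale of the
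instance, and neither does the rest of the algorithm.

\subsection{Related work}
Exponential prices were introduced for concurrent flows by Shahrokhi and
Matula~\cite{SM} and carried over to more general problems in~\cite{GrK,PST}.
Radzik~\cite{Rad} served the commodities in round-robin order. Garg and
K\"onemann~\cite{GK} limited each step by the resource it loads most and charged
the step to that resource; see also Fleischer~\cite{Fle}. M\"uller, Radke, and
Vygen~\cite{MRV} reached $\cO((n+m)(\delta^{-2}+\log\log m)\log m)$ oracle calls
for general resource sharing, where the $\log\log m$ term pays for a binary
search for $\lambda^*$. Blankenburg~\cite{Bla} removed this term and introduced
local weak duality. We know of no other proof of his theorem.

From these papers we take the multiplicative prices, the step limit of~\cite{GK},
and the use of monotone prices to compare old oracle answers with the current
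prices. The idea of following the total price of a subset of the resources is
from~\cite{Bla}. Steps that are just long enough to make some potential advance
appear in the work of Young~\cite{You} and of Koufogiannakis and Young~\cite{KY}.
Chekuri, Jayram, and Vondr\'ak~\cite{CJV} analyze multiplicative weights along a
continuous time axis. Serving the customer who is furthest behind is the rule of
start-time fair queueing~\cite{GVC}.

The closest algorithm without phases is due to Blankenburg, Ellerbrock,
Kesselheim, and Vygen~\cite{BEKV} and handles all ordered norms. Like ours, it
lets the step length depend on the cost of the oracle's answer. It samples
customers at random, finds the optimum by binary search, and uses
$\cO((n+m)(\delta^{-2}+\log\log m)\log(n+m))$ calls with high probability.
Kolmogorov~\cite{Kol} analyzes a cyclic algorithm for feasibility problems with
both packing and covering constraints, with a bound that depends on the width.
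Neither result implies Theorem~\ref{thm:main}. To our knowledge, the step
rule~\eqref{eq:step} and the proof built on it are new.

\subsection{Outline}
The local guarantee refers to the following notion.

\begin{definition}[Blankenburg~\cite{Bla}]\label{def:lwd}
Let $S\subseteq\cR$ and $\mu\ge0$. \emph{Local weak duality} holds for $(S,\mu)$
if every family $(y^{(C)})_{C\in\cC}$ of price vectors satisfies
\begin{equation}\label{eq:lwd}
 \sum_{C\in\cC}\sum_{r\in S}y^{(C)}_r f_C(y^{(C)})_r
 \le\mu\sum_{r\in S}\max_{C\in\cC}y^{(C)}_r .
\end{equation}
\end{definition}

\begin{theorem}[Main theorem of~\cite{Bla}]\label{thm:main}
For every instance and every $\delta\in(0,1]$, one can compute $x\in\cX$ and
$z\in\Delta_m$ with
\[
 \norm{x}_\infty\le(1+\delta)\sigma\lambda^*,\qquad
 \opt(z)\ge(1-\delta)\frac{\lambda^*}{\sigma},
\]
and such that
\[
 \max_{r\in S}x_r\le\mu+\delta\max\{\lambda^*,\mu\}
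\]
for all pairs $(S,\mu)$ for which local weak duality holds. This takes
$\cO(\frac{n+m}{\delta^2}\log m)$ oracle calls and polynomially many other
operations.
\end{theorem}

The algorithm is not told the pairs $(S,\mu)$. As in~\cite{Bla}, the ratio
$\sigma$ is a constant and we count operations on real numbers; see
Remark~\ref{rem:bits} for encoding lengths. Section~\ref{sec:algorithm} describes
the algorithm and counts its oracle calls. Section~\ref{sec:prices} bounds the
growth of the prices, and Section~\ref{sec:errors} deduces the three guarantees.

\subsection{Remarks on notation}
We write $\one$ for the all-ones vector and $y(S):=\sum_{r\in S}y_r$.
Inequalities between vectors are meant coordinatewise. Throughout,
\[
 \eps:=\frac{1}{\lceil16\sigma/\delta\rceil}\le\frac{\delta}{16\sigma}
 \qquad\text{and}\qquad\eta:=\eps(1-\eps).
\]
Since $\ln(1+v)\ge v-v^2$ for $v\ge0$, we have
\begin{equation}\label{eq:log}
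 \ln(1+\eps u)\ge\eta u\qquad\text{for all }u\in[0,1].
\end{equation}

\section{Proof of the main theorem}
\subsection{The algorithm and its number of oracle calls}\label{sec:algorithm}
For each customer $C$, Algorithm~\ref{alg:main} stores a weighted sum $s_C$ of
oracle answers, their total weight $a_C$, and the cost $c_C$ of the latest answer
at the prices for which it was given. The number $\theta$ is the largest value of
$\sum_C c_C/\norm{y}_1$ seen so far, and $z$ is the corresponding normalized
price vector. An answer $b$ for customer $C$ receives the weight
\begin{equation}\label{eq:step}
 \xi=\Bigl(\norm{b}_\infty+\frac{n\,c_C}{\norm{y}_1}+\theta\Bigr)^{-1}.
\end{equation}
The first term keeps each price from growing by more than a factor $1+\eps$. The
second keeps the total price from growing by more than a factor $1+\eps/n$. The
third serves the local guarantee: we will see that it soon forces
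$\xi\le4/\lambda^*$.

\begin{algorithm}[t]
\caption{Resource sharing in one loop}\label{alg:main}
\begin{algorithmic}[1]
\State $y\gets\one$; \ for all $C\in\cC$: \ $a_C\gets0$, \ $s_C\gets0$, \
       $c_C\gets\inp{y}{f_C(y)}$
\State $\theta\gets\sum_{D\in\cC}c_D/\norm{y}_1$, \ $z\gets y/\norm{y}_1$
\State \textbf{if} $\theta=0$ \textbf{then return} $x=0$ and $z$
       \label{line:zero}
\While{$\norm{y}_1<(2m)^{1/\eps}$}\label{line:while}
  \State choose a customer $C$ with minimum $a_C$
  \State $b\gets f_C(y)$, \ $c_C\gets\inp{y}{b}$
  \State \textbf{if} $\sum_{D\in\cC}c_D>\theta\norm{y}_1$ \textbf{then} \
         $\theta\gets\sum_{D\in\cC}c_D/\norm{y}_1$, \ $z\gets y/\norm{y}_1$
         \label{line:theta}
  \State compute $\xi$ by~\eqref{eq:step}
  \State $a_C\gets a_C+\xi$, \ $s_C\gets s_C+\xi b$, \
         $y_r\gets y_r(1+\eps\xi b_r)$ for all $r\in\cR$
\EndWhile
\State \Return $x=\sum_{C\in\cC}s_C/a_C$ and $z$
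\end{algorithmic}
\end{algorithm}

If the algorithm returns in line~\ref{line:zero}, then $f_C(\one)=0$ for all $C$.
Hence $0\in\cX$ and $\lambda^*=0$, and Theorem~\ref{thm:main} holds. From now on
we assume $\theta>0$, so that $\xi$ is always well defined.

A \emph{checkpoint} is a moment at which line~\ref{line:while} is tested. At a
checkpoint we use the following notation.
\begin{itemize}
\item[(i)] $t:=\min_C a_C$ is the \emph{time}, and $s:=\sum_C s_C$.
\item[(ii)] $y^{(C)}$ is the price vector of the latest oracle call for $C$.
\item[(iii)] $\xi_C$ is the latest weight $\xi$ given to $C$, or $0$ if there is
none yet.
\end{itemize}
The values $y$, $\theta$, and $t$ never decrease; in particular $y^{(C)}\le y$.
The number $a_C-\xi_C$ is the time at the start of the latest iteration that
served $C$, or $0$ if there is none. This and~\eqref{eq:step} give
\begin{equation}\label{eq:latest}
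 a_C-\xi_C\le t\qquad\text{and}\qquad
 \xi_C\,c_C\le\norm{y^{(C)}}_1/n\qquad\text{for all }C\in\cC.
\end{equation}

\begin{lemma}\label{lem:basic}
The following statements hold at every checkpoint.
\begin{itemize}
\item[(a)] $\eta s_r\le\ln y_r$ for all $r\in\cR$.
\item[(b)] If $t>0$, then $x:=\sum_C s_C/a_C$ lies in $\cX$, and
$x_r\le\frac{\ln y_r}{\eta t}$ for all $r\in\cR$. Hence
$\eta t\lambda^*\le\ln\norm{y}_1$ for every value of $t$.
\item[(c)] $\sum_C c_C\le\theta\norm{y}_1$ and
$\theta\le\sigma\,\opt(z)\le\sigma\lambda^*$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) An iteration adds $u=\xi b_r\in[0,1]$ to $s_r$ and $\ln(1+\eps u)$ to
$\ln y_r$. Apply~\eqref{eq:log}.

(b) The vector $s_C/a_C$ is a convex combination of oracle answers, so it lies in
$X_C$. Since $a_C\ge t$ for all $C$, we have $x\le s/t$. Now use (a) and
$\lambda^*\le\norm{x}_\infty$.

(c) Line~\ref{line:theta} enforces the first inequality, and the price update
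preserves it. Whenever $\theta$ and $z$ are set, we have
$c_C\le\sigma\,\opt_C(y^{(C)})\le\sigma\,\opt_C(y)$ for all $C$, because
$y^{(C)}\le y$. Summing over $C$ and dividing by $\norm{y}_1$ gives
$\theta\le\sigma\,\opt(z)$. The last inequality is weak duality.\qed
\end{proof}

\begin{lemma}[Number of oracle calls]\label{lem:calls}
Let $K:=2\eps^{-2}\ln(2m)$. Algorithm~\ref{alg:main} stops after at most
$2n+(m+n+\sigma n)K$ oracle calls.
\end{lemma}
\begin{proof}
Consider any checkpoint. An iteration multiplies $\norm{y}_1$ by at most
$1+\eps$, so the loop condition yields
$\ln\norm{y}_1\le\eps^{-1}\ln(2m)+\eps\le\eta K$. By~\eqref{eq:step}, every
iteration satisfies
\[
 1=\xi\norm{b}_\infty+n\,\frac{\xi c_C}{\norm{y}_1}+\xi\theta .
\]
We sum each of the three terms over all iterations so far.
\begin{itemize}
\item The first terms sum to at most $\norm{s}_1\le mK$, by
Lemma~\ref{lem:basic}(a).
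\item An iteration multiplies $\norm{y}_1$ by $1+\eps u$, where
$u=\xi c_C/\norm{y}_1\le1$. By~\eqref{eq:log}, the numbers $u$ sum to at most
$K$. So the second terms sum to at most $nK$.
\item The latest iteration of a customer $C$ contributes $\xi\theta\le1$. The
earlier ones have total weight $a_C-\xi_C\le t$, so they contribute at most
$\theta t\le\sigma\lambda^*t\le\sigma K$, by Lemma~\ref{lem:basic}(b) and (c). So
the third terms sum to at most $n+\sigma nK$.
\end{itemize}
Hence no checkpoint is preceded by more than $n+(m+n+\sigma n)K$ iterations. The
initialization makes $n$ further calls.\qed
\end{proof}

\subsection{The growth of the prices}\label{sec:prices}
For $S\subseteq\cR$, let $c_C(S):=\sum_{r\in S}y^{(C)}_rf_C(y^{(C)})_r$ be the
part of $c_C$ that is spent on $S$. The latest step of $C$ has raised $y(S)$ by
exactly $\eps\xi_Cc_C(S)$. Think of this amount as an advance payment for the
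time interval $[a_C-\xi_C,a_C]$. Our potential is $y(S)$ minus the payments for
time that has not yet passed.

\begin{lemma}[Growth of the prices]\label{lem:growth}
Let $S\subseteq\cR$, $\mu,A\ge0$, and $\kappa\in[0,1)$. Suppose that
\begin{equation}\label{eq:hyp}
 \sum_{C\in\cC}c_C(S)\le\mu\,y(S)\qquad\text{and}\qquad
 \eps\sum_{C\in\cC}\xi_C\,c_C(S)\le A+\kappa\,y(S)
\end{equation}
hold at some checkpoint and at all earlier ones. Then, at this checkpoint,
\[
 y(S)\le\frac{m+A}{1-\kappa}\exp\Bigl(\frac{\eps\mu t}{1-\kappa}\Bigr).
\]
\end{lemma}
\begin{proof}
For $\tau\in\mathbb{R}$, let
\[
 \Psi(\tau):=A+y(S)-\eps\sum_{C\in\cC}(a_C-\tau)\,c_C(S).
\]
We show by induction that
$(1-\kappa)y(S)\le\Psi(t)\le(m+A)\exp(\eps\mu t/(1-\kappa))$. Initially $t=0$,
$y(S)=|S|$, and $\Psi(0)=A+|S|$, so this is true.

Consider an iteration that serves $C$ and moves the time from $t_0$ to
$t_1\ge t_0$. The summand of $C$ in $\Psi(t_0)$ is zero before the iteration,
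because $a_C=t_0$. Afterwards it is $\eps\xi_Cc_C(S)$, which is also the increase
of $y(S)$. Thus \emph{the iteration does not change $\Psi(t_0)$}.

Now evaluate everything after the iteration. No iteration has started later than
at time $t_0$, so $a_D-t_0\le\xi_D$ for all $D\in\cC$. The second inequality
in~\eqref{eq:hyp} therefore gives $(1-\kappa)y(S)\le\Psi(t_0)\le\Psi(t_1)$.
Together with the first inequality in~\eqref{eq:hyp}, we obtain
\[
 \Psi(t_1)=\Psi(t_0)+\eps(t_1-t_0)\sum_{D\in\cC}c_D(S)
 \le\Psi(t_0)\Bigl(1+\frac{\eps\mu(t_1-t_0)}{1-\kappa}\Bigr)
 \le\Psi(t_0)\exp\Bigl(\frac{\eps\mu(t_1-t_0)}{1-\kappa}\Bigr).
\]
This completes the induction.\qed
\end{proof}

Applied to all resources, the lemma shows that $\theta$ is nearly an upper bound
on $\lambda^*$ once the prices are large.

\begin{lemma}\label{lem:global}
Let $\alpha\in(0,1)$. At every checkpoint with $\norm{y}_1\ge(2m)^{1/\alpha}$, we
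have $t>0$, and $x:=\sum_Cs_C/a_C$ satisfies
\[
 \lambda^*\le\norm{x}_\infty\le\frac{\ln\norm{y}_1}{\eta t}
 \le\frac{\theta}{(1-\alpha)(1-\eps)^2}.
\]
\end{lemma}
\begin{proof}
Take $S=\cR$, $A=0$, $\kappa=\eps$, and let $\mu$ be the current value of
$\theta$. The first inequality in~\eqref{eq:hyp} has held so far by
Lemma~\ref{lem:basic}(c), since $\theta$ never decreases. The second follows
from~\eqref{eq:latest} and $y^{(C)}\le y$. So Lemma~\ref{lem:growth} gives
\[
 \ln\norm{y}_1\le\ln(2m)+\frac{\eps\theta t}{1-\eps}
 \le\alpha\ln\norm{y}_1+\frac{\eta\theta t}{(1-\eps)^2}.
\]
This implies $t>0$ and the last inequality of the lemma. The other two follow
from Lemma~\ref{lem:basic}(b).\qed
\end{proof}

\subsection{The primal, dual, and local bounds}\label{sec:errors}
\begin{proof}[of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:calls}, Algorithm~\ref{alg:main} makes
$\cO(\sigma^2(m+\sigma n)\delta^{-2}\log m)$ oracle calls, and it needs
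$\cO(n+m)$ arithmetic operations per call.

\smallskip\noindent\emph{Primal and dual bound.}
At termination, Lemma~\ref{lem:global} applies with $\alpha=\eps$. In particular
$t>0$, so the output $x$ is well defined and lies in $\cX$. Since
$(1-\eps)^{-3}\le1+\delta$, Lemma~\ref{lem:basic}(c) yields
\begin{equation}\label{eq:chain}
 \lambda^*\le\norm{x}_\infty\le\frac{\ln\norm{y}_1}{\eta t}
 \le(1+\delta)\theta\le(1+\delta)\sigma\,\opt(z)\le(1+\delta)\sigma\lambda^*.
\end{equation}
This contains the primal bound and, as $1/(1+\delta)\ge1-\delta$, the dual bound.

\smallskip\noindent\emph{Local bound.}
Suppose that local weak duality holds for $(S,\mu)$. If $\mu\ge\sigma\lambda^*$,
then $\norm{x}_\infty\le(1+\delta)\mu$ by~\eqref{eq:chain}, and we are done. So
let $\mu<\sigma\lambda^*$. We claim that~\eqref{eq:hyp} holds at every checkpoint
with $A=m^2$ and $\kappa=\delta/4$.

The first inequality is~\eqref{eq:lwd} combined with $y^{(C)}\le y$. For the
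second, consider a customer $C$. If $\norm{y^{(C)}}_1<(2m)^2$, then
$\xi_Cc_C(S)\le4m^2/n$ by~\eqref{eq:latest}. Otherwise, apply
Lemma~\ref{lem:global} with $\alpha=\frac12$ to the checkpoint just before the
latest iteration that served $C$. It shows that
$\theta\ge\frac12(1-\eps)^2\lambda^*\ge\lambda^*/4$ in that iteration, so
$\xi_C\le4/\lambda^*$ by~\eqref{eq:step}. Summing over all customers proves the
claim:
\[
 \eps\sum_{C\in\cC}\xi_Cc_C(S)
 \le4\eps m^2+\frac{4\eps}{\lambda^*}\sum_{C\in\cC}c_C(S)
 \le4\eps m^2+4\eps\sigma\,y(S)\le m^2+\frac{\delta}{4}\,y(S).
\]
We have $(m+A)/(1-\kappa)\le(2m)^2$, and $\ln(2m)\le\eps\ln\norm{y}_1$ at
termination. Hence Lemma~\ref{lem:growth} gives
$\ln y(S)\le2\eps\ln\norm{y}_1+\eps\mu t/(1-\delta/4)$. By
Lemma~\ref{lem:basic}(b) and~\eqref{eq:chain}, every $r\in S$ satisfies
\[
 x_r\le\frac{\ln y(S)}{\eta t}
 \le2\eps(1+\delta)\sigma\lambda^*+\frac{\mu}{(1-\eps)(1-\delta/4)}
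 \le\frac{\delta}{4}\lambda^*+\Bigl(1+\frac{\delta}{2}\Bigr)\mu
 \le\mu+\delta\max\{\lambda^*,\mu\}.
\]
In the third step we used $\eps\le\delta/(16\sigma)$ and
$(1-\eps)(1-\delta/4)\ge1-5\delta/16\ge1/(1+\delta/2)$.\qed
\end{proof}

\begin{remark}\label{rem:bits}
The algorithm uses only the four arithmetic operations and comparisons. The
analysis needs a lower bound on $\xi$ only in Lemma~\ref{lem:calls}, so rounding
$\xi$ down to a power of $2$ at most doubles the bound on the number of calls.
With this rounding, all numbers have polynomial encoding length, provided that
the oracle answers do.
\end{remark}

\section{Conclusion}
The theorem of~\cite{Bla} can be proved without first estimating the optimum. A
single run with the step rule~\eqref{eq:step} meets all three guarantees within
the same asymptotic number of oracle calls. The consequences that~\cite{Bla}
draws from the theorem for exact oracles, on product instances and on the second
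largest load, therefore hold for Algorithm~\ref{alg:main} as well. In addition,
\eqref{eq:chain} shows that $\norm{x}_\infty\le(1+\delta)\sigma\,\opt(z)$. So the
gap between the two returned solutions contains the factor $\sigma$ once, whereas
combining the primal and the dual bound of Theorem~\ref{thm:main} gives
$\sigma^2$.

\end{document}
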